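\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\G}{{\cal G}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Jj}{{\cal J}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\id}{{\rm id}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\End}{{\rm End}}
\newcommand{\ot}{\otimes}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1}\quad{\it #2}\medskip}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}{\Large\bf Global Quantization of ${\cal O}$-operators\\[2pt] and of the Classical Yang-Baxter Equation}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}{\large\bf Abstract}\end{center}

Bai showed that a linear map is an ${\cal O}$-operator exactly when it gives a skew-symmetric solution of the classical Yang-Baxter equation in a semidirect product, and raised the problem of finding the corresponding Drinfel'd twist. We show that a map is an ${\cal O}$-operator exactly when an explicit product of two exponentials is a twist, and we give a similar formula for non-skew-symmetric solutions. We then pass to arbitrary solutions. Every solution of the classical Yang-Baxter equation in a finite-dimensional complex algebra is a sum of central, abelian, nilpotent and Belavin-Drinfel'd parts. As a consequence it has a quantization which, together with its inverse, is an exponential polynomial in the deformation parameter. Every skew-symmetric solution in a Lie algebra has a twist with this property in all finite-dimensional representations at once.

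\section{Introduction}

The classical Yang-Baxter equation (CYBE) is the equation
\begin{equation}\label{cybe}
C(r):=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0
\end{equation}
for $r\in A\ot A$, where $A$ is a Lie algebra or an associative algebra. It is the first nontrivial term of the quantum Yang-Baxter equation (QYBE)
\begin{equation}\label{qybe}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}
\end{equation}
for $R=1+\hbar r+O(\hbar^2)$, and such an $R$ is called a quantization of $r$. For a Lie algebra $\G$, a twist is a series $J=1+O(\hbar)\in U(\G)^{\ot2}[[\hbar]]$ with
\begin{equation}\label{twist}
(\Delta\ot\id)(J)J_{12}=(\id\ot\Delta)(J)J_{23},\qquad(\varepsilon\ot\id)J=(\id\ot\varepsilon)J=1.
\end{equation}
Then $J_{21}^{-1}J$ solves QYBE. If it is a quantization of $r$, we say that $J$ quantizes $r$.

Operator forms of CYBE go back to Semenov-Tian-Shansky ([1]) and Kupershmidt ([2]). Given a representation $\rho:\G\to gl(V)$, a linear map $T:V\to\G$ is an ${\cal O}$-operator if
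\begin{equation}\label{oop}
[Tu,Tv]=T(\rho(Tu)v-\rho(Tv)u),\qquad\forall u,v\in V.
\end{equation}
The main theorem of Bai ([3]) says that (\ref{oop}) holds if and only if $T-T^{21}$ solves CYBE in $\G\ltimes_{\rho^*}V^*$. At the end of [3] he proposes to find the twists quantizing these solutions. Bai, Guo and Ni ([4]) extended the classical correspondence to non-skew-symmetric solutions. On the quantum side, solutions of this geometric kind were quantized by Etingof and Soloviev ([5]) and by Etingof and Gra\~na ([6]), and twists were attached to bijective 1-cocycles of finite and locally compact groups in [7] and [8]. In these constructions the answer is expressed through group-level data, such as the inverse of a group 1-cocycle.

For an arbitrary $r$, a quantization exists by the theorems of Drinfel'd ([9], skew-symmetric case) and of Etingof and Kazhdan ([10]). It is a formal power series, so $\hbar$ cannot be given a value. Quantizations defined for all values of $\hbar$ are known for special classes. One is the Belavin-Drinfel'd class in simple Lie algebras ([11-13]). Another, due to Etingof and Gelaki ([14, Theorem 5.5]), consists of the skew-symmetric solutions in $\G\wedge{\cal N}$, where ${\cal N}$ is the Lie algebra of the unipotent radical of an algebraic group. For connected solvable groups, Gelaki ([15]) recently classified the twists in this class and those with central toral part. Convergence of the Giaquinto-Zhang twists is proved in [16]. We know of no such result for a general solution.

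In this paper we first raise Bai's equivalence to the quantum level. Regard $T$ as the tensor $\sum T(v_a)\ot v_a^*$ and put $Q=\sum v_a^*T(v_a)$. We prove in Theorem 1 that $T$ is an ${\cal O}$-operator if and only if
$$J=e^{\hbar(T+1\ot Q)}\,e^{-\hbar(1\ot Q)}$$
is a twist. The same theorem quantizes in closed form every solution lying in $\G\ot V^*+V^*\ot\G$.

These formulas make sense for every value of $\hbar$. Our main result is that this property requires no hypothesis on $r$. An {\it exponential polynomial} with values in a vector space is a finite sum of terms $\hbar^ke^{\lambda\hbar}w$, with $k\ge0$, $\lambda\in\mathbb C$ and $w$ a vector. We call a quantization $R$ {\it global} if $R$ and $R^{-1}$ are exponential polynomials. Then $R(\hbar)$ is an invertible solution of QYBE for every $\hbar\in\mathbb C$. We prove:
\begin{itemize}
\item every solution of CYBE in a finite-dimensional associative algebra has a global quantization (Theorem 3);
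\item every skew-symmetric solution of CYBE in a Lie algebra is quantized by a twist $J$ such that $J$ and $J^{-1}$ are exponential polynomials on every tensor product of two finite-dimensional modules (Theorem 4).
\end{itemize}
The key is a Jordan decomposition for solutions of CYBE (Claim 2 and Theorem 2). The formal series of [10] is then applied only to the nilpotent part, on which it terminates.

The paper is organized as follows. Section 2 treats ${\cal O}$-operators. Section 3 describes the structure of an arbitrary solution of CYBE. Section 4 constructs the global quantizations, and Section 5 is a summary.

Throughout, the ground field is $\mathbb C$, Lie algebras and their modules are finite-dimensional, and associative algebras have a unit. A solution means a solution of CYBE unless QYBE is named.

\section{${\cal O}$-operators and the tensor form of QYBE}

We begin with notation. Write $x\cdot v=\rho(x)v$ and ${\cal D}=\G\ltimes_{\rho^*}V^*$. Let $\{v_a\}$ be a basis of $V$ with dual basis $\{v_a^*\}$. A linear map $X:V\to\G$ is identified with $\sum X(v_a)\ot v_a^*\in{\cal D}\ot{\cal D}$. Fix two linear maps $T,S:V\to\G$ and put
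\begin{equation}
r=T-S^{21},\qquad Q=\sum_a v_a^*\,T(v_a)\in U({\cal D}),\qquad Q_1=Q\ot1,\quad Q_2=1\ot Q.
\end{equation}
For $X,Y\in\{T,S\}$ and $u,v\in V$ put
\begin{equation}
D_{X,Y}(u,v)=[Xu,Yv]-Y(Su\cdot v)+X(Tv\cdot u).
\end{equation}

\stat{Theorem 1}{The following conditions are equivalent.

(a) $D_{T,T}=D_{S,T}=D_{S,S}=0$.

(b) $r$ is a solution of CYBE in ${\cal D}$.

(c) $R=e^{\hbar Q_1}\,e^{\hbar(r+Q_2-Q_1)}\,e^{-\hbar Q_2}$ is a solution of QYBE in $U({\cal D})^{\ot2}[[\hbar]]$.

\noindent If $S=T$, then (a) says that $T$ is an ${\cal O}$-operator, and the conditions are also equivalent to

(d) $J=e^{\hbar(T+Q_2)}e^{-\hbar Q_2}$ is a twist.

\noindent In that case $R=J_{21}^{-1}J$.}

For $S=T$, the equivalence of (a) and (b) is Bai's theorem. For general $S$ it is a variant of the results of [4]. The new statements are (c) and (d).

{\it Proof.} In $U({\cal D})^{\ot n}$, view the $j$-th copy of the symmetric algebra of $V^*$ as the polynomials in a variable $u_j\in V$. Write $x^{(i)}$ for $x\in\G$ placed in the $i$-th factor, and always write polynomials to the left of it. Put $X_{ij}=(Xu_j)^{(i)}$, where $i=j$ is allowed, so that $T_{jj}=Q_j$. For $f\in V^*$ we have $[x^{(i)},f(u_j)]=-\delta_{ij}f(x\cdot u_j)$. Hence
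\begin{equation}\label{br}
[X_{ij},Y_{kl}]=\delta_{ik}[Xu_j,Yu_l]^{(i)}-\delta_{il}\,Y(Xu_j\cdot u_l)^{(k)}+\delta_{kj}\,X(Yu_l\cdot u_j)^{(i)}.
\end{equation}
Substituting $r_{ij}=T_{ij}-S_{ji}$ gives
$$C(r)=D_{T,T}(u_2,u_3)^{(1)}-D_{S,T}(u_1,u_3)^{(2)}+D_{S,S}(u_1,u_2)^{(3)}.$$
So (a) and (b) are equivalent. Since $R=1+\hbar r+O(\hbar^2)$, the coefficient of $\hbar^2$ in (\ref{qybe}) shows that (c) implies (b). In the same way (d) implies (b), because $J_{21}^{-1}J=1+\hbar(T-T^{21})+O(\hbar^2)$.

Now assume (a). Let $Z_{ij}=T_{ij}$ for $i\le j$ and $Z_{ij}=S_{ij}$ for $i>j$, and put $K_j=\sum_{i=1}^nZ_{ij}$. For $j<l$, equation (\ref{br}) gives
\begin{equation}\label{comm}
[K_j,K_l]=\sum_{i\le j}D_{T,T}(u_j,u_l)^{(i)}+\sum_{j<i\le l}D_{S,T}(u_j,u_l)^{(i)}+\sum_{i>l}D_{S,S}(u_j,u_l)^{(i)}=0.
\end{equation}
For $i\ne j$ put
$$M_{ij}=e^{\hbar(Z_{ij}+Q_j)},\qquad F_{ij}=M_{ij}e^{-\hbar Q_j}.$$
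By (\ref{comm}) with two factors, $M_{jl}$ and $M_{lj}$ commute. Therefore
\begin{equation}\label{RF}
R_{jl}=F_{lj}^{-1}F_{jl},\qquad j<l.
\end{equation}
The series $F_{ij}$ solves the differential equation $dF_{ij}/d\hbar=F_{ij}\cdot e^{\hbar\,\ad Q_j}(Z_{ij})$. Since $\ad Q_j$ preserves the polynomials in $u_j$, the coefficients of $e^{\hbar\,\ad Q_j}(Z_{ij})$, and hence those of $F_{ij}$, lie in the algebra generated by $\G^{(i)}$ and these polynomials.

Take $n=3$ and $\{i,j,l\}=\{1,2,3\}$. The two algebras just described, for $(i,j)$ and for $(l,j)$, commute. So $F_{ij}F_{lj}$ solves the same initial value problem as $e^{\hbar K_j}e^{-\hbar Q_j}$, and
\begin{equation}\label{fac}
F_{ij}F_{lj}=F_{lj}F_{ij},\qquad e^{\hbar K_j}=F_{ij}F_{lj}e^{\hbar Q_j}=F_{ij}M_{lj}.
\end{equation}
Put $P_{ijl}=F_{il}F_{jl}F_{ij}$. Since $Q_l$ commutes with $F_{ij}$,
\begin{equation}\label{KK}
e^{\hbar K_l}e^{\hbar K_j}=F_{il}M_{jl}F_{ij}M_{lj}=P_{ijl}F_{jl}^{-1}\,M_{jl}M_{lj}.
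\end{equation}
The left side and $M_{jl}M_{lj}$ are both symmetric in $j,l$. This gives the first of the identities
$$P_{ijl}=P_{ilj}\,F_{lj}^{-1}F_{jl},\qquad P_{ijl}=P_{jil}\,F_{ji}^{-1}F_{ij},$$
and the second follows from (\ref{fac}). Passing from $123$ to $321$ in the two possible ways and using (\ref{RF}), we get
$$P_{321}R_{23}R_{13}R_{12}=P_{123}=P_{321}R_{12}R_{13}R_{23}.$$
This proves (c).

Finally let $S=T$, so that $J=F_{12}$ and $R=J_{21}^{-1}J$. By (\ref{fac}), $(\Delta\ot\id)(J)J_{12}=P_{123}$. Since $\Delta(Q)=Q_1+Q_2+T_{12}+T_{21}$, equations (\ref{comm}) and (\ref{KK}) give
$$(\id\ot\Delta)(J)=e^{\hbar(K_2+K_3)}(M_{23}M_{32})^{-1}=P_{123}F_{23}^{-1}.$$
The counit conditions are clear, so (d) holds. \eop

Being products of exponentials, $R$ and $J$ converge in every Banach algebra to which ${\cal D}$ maps, and they are exponential polynomials in finite-dimensional modules. We consider two cases.

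{\bf Case (I)}\quad Left-symmetric algebras. If $\G$ is the sub-adjacent Lie algebra of a left-symmetric algebra and $\rho$ is left multiplication, then $T=\id$ is an ${\cal O}$-operator. The canonical solution $\sum(e_a\ot e_a^*-e_a^*\ot e_a)$ of [3] is quantized by
$$J=\exp\Big(\hbar\sum_a(e_a\ot e_a^*+1\ot e_a^*e_a)\Big)\exp\Big(-\hbar\sum_a1\ot e_a^*e_a\Big).$$
For $[H,E]=E$ and $T=H\ot E$, the differential equation above gives the Jordanian twist $J=\exp(-H\ot\log(1-\hbar E))$. Exponentials of $EH$ were used for this particular twist in [17].

{\bf Case (II)}\quad Rota-Baxter operators of weight $\lambda$. Let $\rho$ be the adjoint representation and $S=T+\lambda\,\id$. Each of $D_{T,T}$, $D_{S,T}$ and $D_{S,S}$ equals
$$[Tu,Tv]-T([Tu,v]+[u,Tv]+\lambda[u,v]).$$
So $T$ is a Rota-Baxter operator of weight $\lambda$ if and only if the element $R$ in (c) solves QYBE.

A skew-symmetric solution in $\G$ is an ${\cal O}$-operator for the coadjoint representation. However, Theorem 1 then produces a twist for $\G\ltimes_{\rm ad}\G$ and not for $\G$. A different idea is needed for a general solution.

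\section{CYBE and Jordan decomposition}

The {\it components} of a tensor $r$ are the elements $(\phi\ot\id)r$ and $(\id\ot\phi)r$, where $\phi$ is a linear form. An element $x$ {\it preserves} $r$ if $[x\ot1+1\ot x,r]=0$. The components of a skew-symmetric solution form a Lie algebra, its {\it carrier}, on which $r^{-1}$ is a nondegenerate 2-cocycle ([9]). For skew-symmetric $a$ and arbitrary $\sigma$ we have $C(a+\sigma)=C(a)+L_a(\sigma)+C(\sigma)$, where
\begin{equation}\label{lin}
L_a(\sigma)=[\sigma_{12},a_{13}+a_{23}]+[a_{12}+a_{32},\sigma_{13}]+[a_{12}+a_{13},\sigma_{23}].
\end{equation}
In particular $L_a(\sigma)=0$ if the components of $a$ preserve $\sigma$. We first recall Reshetikhin's abelian twist ([18]).

\stat{Claim 1}{Let $\fc$ be a space of commuting elements, $a\in\Lambda^2\fc$ and $E=e^{\hbar a/2}$. If $\fc$ preserves a solution $r$, then $r+a$ is a solution. If $\fc$ preserves a quantization $R$ of $r$, then $ERE$ is a quantization of $r+a$. If $\fc$ preserves a twist $J$ quantizing $r$, then $JE$ is a twist quantizing $r+a$.}

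{\it Proof.} The first statement follows from (\ref{lin}). Put $N_{ijl}=E_{ij}E_{il}E_{jl}$. Since $R_{ij}$ commutes with $E_{il}E_{jl}$, we have
$$E_{ij}R_{ij}E_{ij}=N_{jil}^{-1}R_{ij}N_{ijl}=N_{lji}^{-1}R_{ij}N_{lij}.$$
So each side of QYBE for $ERE$ is $N_{321}^{-1}(\cdots)N_{123}$, with the corresponding side for $R$ in the middle. Similarly each side of (\ref{twist}) for $JE$ is the corresponding side for $J$ times $N_{123}$. \eop

Let $W$ be a finite-dimensional vector space. A $\mathbb Z$-grading of $W$ induces gradings of $\End(W)$ and its tensor powers. We call a tensor {\it positive} if it is a sum of homogeneous terms of positive degree. Positive tensors are nilpotent.

\stat{Claim 2}{Let $r\in\End(W)\ot\End(W)$ be a solution. Suppose that the components of $r$ stabilize a flag of subspaces of $W$, and that the tensor induced by $r$ on the sum of the successive quotients is skew-symmetric. Then $W$ has a grading and a homogeneous basis for which $r=r_0+r_+$, where

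(a) $r_0$ is skew-symmetric, its carrier $\ft$ consists of diagonal matrices, and $r_+$ is a positive solution;

(b) $\ft$ preserves $r$, and each element of $\ft$ is the semisimple part of a component of $r$;

(c) every $x\in\End(W)$ that preserves $r$ commutes with $\ft$.}

{\it Proof.} Consider decompositions $W=\bigoplus W_k$ into nonzero summands, each assigned an integer degree, for which $r=r_0+r_+$ with $r_+$ positive and $r_0$ a skew-symmetric tensor with components in $\bigoplus\End(W_k)$. Splitting the given flag yields one. Choose one with the largest number of summands. The degree zero part of $C(r)=0$ shows that $r_0$ is a solution. Let $\ft$ be its carrier.

Each $W_k$ is a simple $\ft$-module. Otherwise write $W_k=W'\oplus W''$, with $W'$ a proper nonzero submodule. Multiply all degrees by $3$ and then add $1$ to the degree of $W'$. The tensor $r_+$ stays positive, and $r_0$ becomes a block diagonal skew-symmetric tensor plus a positive one. This contradicts maximality.

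Thus $\ft$ has a faithful semisimple module, so it is reductive. A reductive Lie algebra with a nondegenerate 2-cocycle is abelian ([19], [14, Section 6]). Indeed, the cocycle pairs the derived algebra trivially with the center. On the derived algebra it has the form $\kappa(y,[\cdot,\cdot])$, with $\kappa$ the Killing form, so the centralizer of $y$ lies in its kernel. Hence each $W_k$ is a line and $\ft$ is diagonal.

Next we make $r$ invariant under $\ft$, by an argument modelled on the Poincar\'e-Dulac normal form. Decompose tensors by degree and by $\ft$-weight. For a weight $\alpha\ne0$ put $h_\alpha=(\alpha\ot\id)r_0$. This is nonzero because $r_0$ is nondegenerate on $\ft$. If $x\in\End(W)$ has weight $\alpha$, then
\begin{equation}\label{cob}
[x\ot1+1\ot x,r_0]=h_\alpha\ot x-x\ot h_\alpha.
\end{equation}
Let $d>0$ be the least degree in which $r$ has a term of nonzero weight, and let $\sigma$ be its term of degree $d$ and weight $\alpha\neq0$. All terms of lower degree have weight zero. So the part of $C(r)=0$ of degree $d$ and weight $\alpha$ is $L_{r_0}(\sigma)=0$, that is,
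$$(h_\alpha)_1\sigma_{23}-(h_\alpha)_2\sigma_{13}+(h_\alpha)_3\sigma_{12}=0.$$
Let $\phi$ be a multiple of a diagonal matrix entry with $\phi(h_\alpha)=1$. Applying $\phi$ to the first factor gives $\sigma=h_\alpha\ot x_\alpha-x_\alpha\ot h_\alpha$, where $x_\alpha=(\phi\ot\id)\sigma$ has degree $d$ and weight $\alpha$. By (\ref{cob}), conjugation by $\exp(-\sum_\alpha x_\alpha)$ removes all terms of degree $d$ and nonzero weight from $r$, and it does not change lower degrees. The degrees are bounded. So after finitely many such changes of basis, $\ft$ preserves $r$. Then $r_+=r-r_0$ is a solution by Claim 1, which proves (a).

Each $h\in\ft$ equals $(\phi\ot\id)r_0$ for some linear combination $\phi$ of diagonal entries. The matrix $(\phi\ot\id)r_+$ is positive and has weight zero, so it is nilpotent and commutes with $h$. This proves (b).

The elements preserving $r$ form a Lie algebra containing $\ft$, and hence a sum of weight spaces. Suppose that it contains $x\ne0$ of weight $\alpha\ne0$, and let $x'$ be the term of $x$ of lowest degree. By (\ref{cob}), $h_\alpha\ot x'=x'\ot h_\alpha$. This is impossible, since $x'$ and $h_\alpha$ are nonzero and have different weights. This proves (c). \eop

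We now recall the semisimple case. Let $\Ss=\bigoplus\Ss_p$ be a sum of simple Lie algebras, and let $\Omega_p$ be the inverse of the Killing form of $\Ss_p$. We say that a solution $r$ in $\Ss$ is of {\it BD type with parameter} $c\ne0$ if
$$r+r^{21}=c\sum_p\epsilon_pd_p\Omega_p,\qquad\epsilon_p=\pm1,\quad d_p\in\mathbb Q_{>0}.$$
Put
$$\Omega=\sum_p d_p\Omega_p,\qquad\Omega'=\sum_{\epsilon_p=-1}d_p\Omega_p,\qquad\tilde r=r/c+\Omega'.$$
Then $\tilde r+\tilde r^{21}=\Omega$. By (\ref{lin}), $C(r)$ is the sum of $C(\frac12(r-r^{21}))$ and $\frac14c^2\sum d_p^2C(\Omega_p)$, and the latter does not involve the signs. So $\tilde r$ is a solution. The form $(\;,\;)$ inverse to $\Omega$ is a positive multiple of the Killing form on each simple ideal.

The Belavin-Drinfel'd classification ([11]; see [20, Section 3] for semisimple algebras) now gives the following data. There are a Cartan subalgebra $\hh$, a set $\Gamma$ of simple roots, and root vectors $e_\alpha,f_\alpha$ of weights $\pm\alpha$ $(\alpha>0)$ with $(e_\alpha,f_\alpha)=1$. There is an isometry $\tau:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$ such that no nonempty subset of $\Gamma_1$ is stable under $\tau$. With these data,
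\begin{gather}
\tilde r=r_\hh+\sum_{\alpha>0}e_\alpha\ot f_\alpha+\sum_{\alpha>0,\;k\ge1}\big(\tau^k(e_\alpha)\ot f_\alpha-f_\alpha\ot\tau^k(e_\alpha)\big),\label{bd}\\
r_\hh+r_\hh^{21}=\Omega_\hh,\qquad(\alpha\ot\id+\id\ot\tau\alpha)r_\hh=0\quad(\alpha\in\Gamma_1).\label{bd0}
\end{gather}
Here $r_\hh\in\hh\ot\hh$, and $\Omega_\hh$ is the part of $\Omega$ in $\hh\ot\hh$. We also write $\tau$ for the endomorphism of the positive nilpotent subalgebra that sends $e_\alpha$ to $e_{\tau\alpha}$ for $\alpha\in\Gamma_1$ and to $0$ for $\alpha\in\Gamma\setminus\Gamma_1$. The elements of $\hh$ that preserve $r$ form the space
$$\fl=\{h\in\hh\mid\alpha(h)=(\tau\alpha)(h),\ \forall\alpha\in\Gamma_1\}.$$

For any tensor $r=\sum x_i\ot y_i$ put $u(r)=\sum[x_i,y_i]$. In (\ref{bd}), $\tau^k(e_\alpha)$ is zero or a vector for a root different from $\alpha$ and of the same height, so it commutes with $f_\alpha$. Hence a solution of BD type has $u(r)=c\sum_{\alpha>0}[e_\alpha,f_\alpha]$. Therefore
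\begin{equation}\label{reg}
\ad u(r)\ \text{is diagonalizable, with eigenvalues in $\mathbb Qc$ and kernel $\hh$.}
\end{equation}

\stat{Theorem 2}{Let $A\subset\End(W)$ be an associative algebra and let $r\in A\ot A$ be a solution. There are pairwise commuting subalgebras $A_0,\dots,A_m$ of $A$ and a decomposition
$$r=\tfrac12z+a+r_++r^{(1)}+\cdots+r^{(m)}$$
with the following properties.

(a) $z$ is symmetric and its components are central in $A_0$. The tensor $r_+\in A_0\ot A_0$ is a solution, and it is positive for some grading of $W$.

(b) For $j\ge1$, the algebra $A_j$ is generated by a semisimple Lie algebra $\G_j$, and $r^{(j)}$ is a solution of BD type in $\G_j$.

(c) $a\in\Lambda^2(\fc_0+\fl_1+\cdots+\fl_m)$, where $\fl_j$ is the space $\fl$ of $r^{(j)}$, and $\fc_0\subset A_0$ is a space of commuting elements preserving $r_+$.}

{\it Proof.} Let $\G\subset A$ be the Lie algebra generated by the components of $r$, and let $t=r+r^{21}$. Adding to $C(r)$ its images under the transpositions $(12)$ and $(23)$ gives, respectively,
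$$[t_{12},r_{13}+r_{23}]=0,\qquad[r_{12}+r_{13},t_{23}]=0.$$
So $t$ is $\G$-invariant, as is well known.

{\it Step 1: splitting $\G$.} Let ${\cal N}$ be the kernel of the action of $\G$ on the sum of the composition factors of $W$. Then $\G/{\cal N}$ is reductive. The components of the image of $t$ span an ideal $\bar{\cal M}$ of $\G/{\cal N}$, on which that image is nondegenerate. Let ${\cal K}\subset\G$ be the preimage of a complementary ideal, and put
$${\cal M}=\{(\phi\ot\id)t\mid\phi\in\G^*,\ \phi({\cal K})=0\}.$$
By invariance of $t$ this is an ideal, and by nondegeneracy it maps isomorphically onto $\bar{\cal M}$. Thus $\G={\cal M}\oplus{\cal K}$ and $t=t_{\cal M}+t_{\cal K}$. Here $t_{\cal M}$ is nondegenerate on ${\cal M}$, and $t_{\cal K}\in{\cal K}\ot{\cal K}$ vanishes in $(\G/{\cal N})^{\ot2}$.

Write ${\cal M}=\Ss\oplus{\cal Z}$, with $\Ss$ semisimple and ${\cal Z}$ central. Then $t_{\cal M}=\sum c_p\Omega_p+z$, with all $c_p\neq0$ and $z\in{\cal Z}\ot{\cal Z}$. Group the simple ideals of $\Ss$ according to the class of $c_p$ in $\mathbb C^\times/\mathbb Q^\times$. This gives ideals $\G_1,\dots,\G_m$. Put $\G_0={\cal Z}\oplus{\cal K}$, and let $A_j$ be generated by $\G_j$.

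Let $r^{(j)}$ be the part of $r$ in $\G_j\ot\G_j$. It is a solution, being a homomorphic image of $r$. For $j\ge1$ it is of BD type, and the parameters for different $j$ have irrational ratios. Claim 2 applies to the solution $r^{(0)}-z/2$ and a composition series of $W$. It gives
$$r^{(0)}=z/2+r_0+r_+,\qquad r_0\in\Lambda^2\ft.$$
By Claim 2(b), $\ft\subset A_0$. This proves (a) and (b). Moreover $u(r^{(0)})=u(r_+)$ is positive, so $\ad u(r^{(0)})$ is nilpotent.

{\it Step 2: the mixed terms.} The tensor $w=r-\sum_{j\ge0}r^{(j)}$ is skew-symmetric, because $t$ has no mixed terms. Let $\fa_j$ be the projection to $\G_j$ of the span of its components. Suppose that $\G=\G'\oplus\G''$, where each summand is a sum of some of the $\G_j$. Let $r'$, $r''$ and $\mu=\sum a_i\ot b_i$ be the parts of $r$ in $\G'\ot\G'$, $\G''\ot\G''$ and $\G'\ot\G''$. We take the $a_i$ linearly independent, and likewise the $b_i$. Put $\delta'(x)=[x\ot1+1\ot x,r']$ and define $\delta''$ in the same way. The parts of CYBE in $\G'\ot\G'\ot\G''$ and $\G'\ot\G''\ot\G''$ read
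\begin{align}
\sum_i\delta'(a_i)\ot b_i&=\sum_{i,k}a_i\ot a_k\ot[b_i,b_k],\label{m1}\\
\sum_ia_i\ot\delta''(b_i)&=-\sum_{i,k}[a_i,a_k]\ot b_i\ot b_k.\label{m2}
\end{align}
Take the bracket of the first two factors in (\ref{m1}) and of the last two in (\ref{m2}), and add. The result is
\begin{equation}\label{m3}
\big(\ad u(r')\ot\id+\id\ot\ad u(r'')\big)\mu=0.
\end{equation}

First let $\G'=\G_j$ with $j\ge1$, so that the $a_i$ span $\fa_j$. We have $u(r'')=\sum_{l\ne j}u(r^{(l)})$. By Step 1 and (\ref{reg}), no nonzero eigenvalue of $\ad u(r')$ is the negative of an eigenvalue of $\ad u(r'')$. So (\ref{m3}) forces the $a_i$ to lie in the Cartan subalgebra $\hh$ of $r^{(j)}$. By (\ref{m1}), $\delta'(a_i)\in\hh\ot\hh$, so the square of the action of $a_i$ kills $r'$. This action is diagonalizable, hence $\delta'(a_i)=0$. Thus $\fa_j\subset\fl_j$.

Now let $\G'=\Ss$ and $\G''=\G_0$, so that the $b_i$ span $\fa_0$. The $a_i$ and the components of the mixed terms of $r'$ lie in $\fl_1+\cdots+\fl_m$. So the $a_i$ commute and preserve $r'$. By (\ref{m1}) and (\ref{m2}), the $b_i$ commute and preserve $r^{(0)}$. By Claim 2(c) they commute with $\ft$, and so they preserve $r_+$. Then (c) holds with $\fc_0=\ft+\fa_0$ and $a=r_0+w$. \eop

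\section{CYBE and global quantization}

We use the universal form of the Etingof-Kazhdan theorem ([10, Part II, Theorem 1.2]; see also [14, Section 5]). It provides series
\begin{equation}\label{ek}
R^{EK}(r)=1+\hbar r+\sum_{n\ge2}\hbar^nR_n(r),\qquad J^{EK}(r)=1+\frac{\hbar r}2+\sum_{n\ge2}\hbar^nJ_n(r).
\end{equation}
Each of $R_n(r)$ and $J_n(r)$ is a fixed linear combination of tensors obtained from $r^{\ot n}$ by permuting the $2n$ factors and multiplying them in two groups. The first series solves QYBE for every solution $r$ in an associative algebra. The second is a twist for every skew-symmetric solution $r$ in a Lie algebra.

Any element preserving $r$ preserves both series. If $r$ is positive, the coefficients of $\hbar^n$ have degree at least $n$. So in that case both series are polynomials with unipotent values, and their inverses are polynomials too. Termination of these series was already used in [14].

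Next we treat solutions of BD type. The twist $\Jj$ below is that of Etingof, Schedler and Schiffmann ([12]; see also [13]). We include a proof, since we need it for semisimple algebras with signs $\epsilon_p$, and we need its dependence on $\hbar$.

\stat{Claim 3}{Let $r$ be a solution of BD type in $\Ss$ and let $W$ be an $\Ss$-module. Then $r$ has a global quantization on $W\ot W$ that is preserved by $\fl$ and has its components in the image of $U(\Ss)$.}

{\it Proof.} After rescaling $c$, the $d_p$ and $\hbar$, we may assume that $c=1$ and $(\alpha,\alpha)\in2\mathbb Z$ for all roots. Let $h_\alpha\in\hh$ correspond to $\alpha$ under the form, and put $q=e^{\hbar/2}$. We use the following standard facts ([21, Chapters 8-10], [22, Chapter 24]) on the quantum group $U_\hbar(\Ss)$, with generators $\hh$ and $E_\alpha,F_\alpha$ $(\alpha\in\Gamma)$.

(i) Its universal $R$-matrix $\Rr=q^{\Omega_\hh}\Theta$ is the canonical element of the Hopf pairing between the Borel subalgebras $U^{\ge0}$ and $U^{\le0}$. It satisfies $(\Delta\ot\id)\Rr=\Rr_{13}\Rr_{23}$ and $(\id\ot\Delta)\Rr=\Rr_{13}\Rr_{12}$, and it quantizes $\frac12\Omega_\hh+\sum e_\alpha\ot f_\alpha$.

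(ii) $\Theta=1+\sum_{\nu>0}\Theta_\nu$, where $\Theta_\nu$ has weights $(\nu,-\nu)$. Its two components lie in the $\mathbb Z[q^{\pm1}]$-algebras generated by the divided powers of the $E_\alpha$ and of the $F_\alpha$, respectively.

(iii) Every simple $\Ss$-module deforms to a $U_\hbar(\Ss)$-module, the Weyl module, on which $\hh$ acts as before and the divided powers act by matrices over $\mathbb C[q^{\pm1}]$.

We deform isomorphic simple summands of $W$ in the same way. Then the coefficients of all operators coming from $U_\hbar(\Ss)$ lie in the image of $U(\Ss)$.

Define $\theta\in\End(\hh)$ by $\theta h_\alpha=h_{\tau\alpha}$ for $\alpha\in\Gamma_1$, and by $\theta=0$ on the orthogonal complement of these $h_\alpha$. It is a partial isometry for a positive definite form, and its adjoint satisfies $\theta^*h_{\tau\alpha}=h_\alpha$. An eigenvector with eigenvalue of modulus $1$ would be a combination of the $h_\alpha$, $\alpha\in\Gamma_1$, with $\tau$-stable support. So the spectral radius of $\theta$ is less than $1$.

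Define $T_+$ on $U^{\ge0}$ by $\theta$ on $\hh$ and $E_\alpha\mapsto E_{\tau\alpha}$. Define $T_-$ on $U^{\le0}$ by $\theta^*$ on $\hh$ and $F_{\tau\alpha}\mapsto F_\alpha$. Here $\alpha\in\Gamma_1$, and the other generators are sent to $0$. These maps respect the defining relations and the coproduct. They are adjoint for the Hopf pairing, since this holds on generators. Hence
$$\Rr^{(k)}:=(T_+^k\ot\id)\Rr=(\id\ot T_-^k)\Rr.$$
For $k\ge N:=|\Gamma|$ we have $\Rr^{(k)}=q^{(\theta^k\ot\id)\Omega_\hh}$. So the product
\begin{equation}\label{ess}
\Jj=\Rr^{(1)}\Rr^{(2)}\Rr^{(3)}\cdots=\Rr^{(1)}\cdots\Rr^{(N-1)}\,q^{(\theta^N(1-\theta)^{-1}\ot\id)\Omega_\hh}
\end{equation}
converges. On tensor products of the modules (iii), it and the products below converge absolutely for every $\hbar$.

Put $X_k=\Rr^{(k)}_{12}$, $Y_k=\Rr^{(k)}_{13}$ and $Z_k=\Rr^{(k)}_{23}$. Applying $T_+^l\ot\id\ot T_-^k$ to QYBE for $\Rr$ gives $Z_kY_{k+l}X_l=X_lY_{k+l}Z_k$. For $\Pi_n=\prod_{k\ge1}(Y_{k+n}Z_k)$ this implies
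$$\Pi_nX_{n+1}=Y_{n+1}\prod_{k\ge1}(Z_kY_{k+n+1})\cdot X_{n+1}=Y_{n+1}X_{n+1}\Pi_{n+1}.$$
Thus $\Pi_0X_1\cdots X_n=(Y_1X_1)\cdots(Y_nX_n)\Pi_n$. By (i), $\Pi_0=(\Delta\ot\id)\Jj$ and $\prod_k(Y_kX_k)=(\id\ot\Delta)\Jj$. Also $\Pi_n\to\Jj_{23}$ as $n\to\infty$. So $\Jj$ satisfies (\ref{twist}) for the quantum coproduct.

Write $\Rr=\prod_p\Rr_p$ according to the simple ideals. Let $\Rr'$ be obtained by replacing $\Rr_p$ with $(\Rr_p)_{21}^{-1}$ whenever $\epsilon_p=-1$. This is another quasitriangular structure on $U_\hbar(\Ss)$, so $R'=\Jj_{21}^{-1}\Rr'\Jj$ solves QYBE. Its first order term is $\tilde r-\Omega'$, with $r_\hh$ in (\ref{bd}) replaced by
$$r'_\hh=\frac12\Big(\id+\sum_{k\ge1}(\theta^k\ot\id-\id\ot\theta^k)\Big)\Omega_\hh.$$
For $\alpha\in\Gamma_1$,
$$(\alpha\ot\id)r_\hh'=\frac12\Big(\sum_{k\ge0}\theta^{*k}-\sum_{k\ge1}\theta^k\Big)h_\alpha=-(\id\ot\tau\alpha)r'_\hh.$$
So $r'_\hh$ satisfies (\ref{bd0}), and therefore $s=r_\hh-r'_\hh\in\Lambda^2\fl$. All factors of $R'$ are preserved by $\fl$. By Claim 1, $e^{\hbar s/2}R'e^{\hbar s/2}$ is a quantization of $r$ preserved by $\fl$.

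The map $T_+$ sends a divided power to a divided power or to zero. By (ii), (iii) and (\ref{ess}), our quantization is therefore a finite product of matrices of two kinds: exponentials $e^{\hbar y}$ with $y\in\hh\ot\hh$, and unipotent matrices over $\mathbb C[q^{\pm1}]$. Hence it is global. \eop

\stat{Theorem 3}{Every solution of CYBE in a finite-dimensional associative algebra $A$ has a global quantization $R(\hbar)\in A\ot A$.}

{\it Proof.} Take $W=A$ and decompose $r$ as in Theorem 2. Let $R^{(j)}\in A_j\ot A_j$ be the quantization of $r^{(j)}$ given by Claim 3, and put
$$R=e^{\hbar a/2}\Big(e^{\hbar z/2}\,R^{EK}(r_+)\,R^{(1)}\cdots R^{(m)}\Big)e^{\hbar a/2}.$$
Each factor inside the parentheses solves QYBE, and the components of different factors commute. So their product solves QYBE. It is preserved by $\fc_0+\fl_1+\cdots+\fl_m$. By Claim 1, $R$ is a quantization of $r$. Since $r_+$ is positive, every factor and its inverse are exponential polynomials. \eop

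For skew-symmetric solutions, one twist serves for all representations.

\stat{Theorem 4}{Let $r$ be a skew-symmetric solution in a Lie algebra, with carrier $\G$. There is a twist $J\in U(\G)^{\ot2}[[\hbar]]$ quantizing $r$ such that $J$ and $J^{-1}$ act by exponential polynomials on $M\ot N$, for all $\G$-modules $M$ and $N$. It can be chosen so that all these are polynomials if and only if the image $\bar r$ of $r$ in $\Lambda^2(\G/[\G,\G])$ is zero.}

{\it Proof.} For a character $\chi$ of $\G$ put $x_\chi=(\chi\ot\id)r$. Applying $\chi$ to the first factor of CYBE shows that $x_\chi$ preserves $r$. Applying a second character $\chi'$ gives $[x_\chi,x_{\chi'}]=0$. Let $\fc$ be the space of all $x_\chi$. The components of $\bar r$ are the images of the $x_\chi$, so some $a\in\Lambda^2\fc$ has image $\bar r$. We take $a=0$ if $\bar r=0$. By Claim 1, $r'=r-a$ is a solution preserved by $\fc$, and
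\begin{equation}
J=J^{EK}(r')\,e^{\hbar a/2}
\end{equation}
is a twist quantizing $r$.

Let $W$ be a faithful module having $M$ and $N$ as direct summands, and write $r'=r_0+r_+$ as in Claim 2. It suffices to prove that $r_0=0$, for then $J^{EK}(r')$ and its inverse are polynomials on $W\ot W$. We use Chevalley's theorem ([23, Section 7]): the derived algebra of a linear Lie algebra is algebraic, and it equals the derived algebra of the algebraic hull.

First we show that $\ft\cap[\G,\G]=0$. Let $h$ lie in this intersection. By Claim 2, $h$ preserves $r'$ and commutes with $\fc$. So it preserves $r$ and the cocycle $\omega=r^{-1}$. Let $\tilde\G$ be the central extension of $\G$ defined by $\omega$, regarded as a $\G$-module. The nilpotent part of $h$ on $W\oplus\tilde\G$ is the action of an element of $[\G,\G]$. That element acts by zero on the faithful module $W$, so it is zero. Hence $h$ is diagonalizable on $\tilde\G$, and $h\tilde\G=h^2\tilde\G$. Comparing central terms, we find for each $y\in\G$ some $y'\in\G$ with
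$$\omega(h,y)=\omega(h,[h,y'])=-\omega([h,h],y')=0.$$
So $h=0$.

Let $G\subset GL(W)$ be the smallest algebraic group whose Lie algebra contains $\G$. It is connected, and by Claim 2(b) its Lie algebra contains $\ft$. By the previous paragraph, $\ft$ embeds in the Lie algebra of the commutative group $G/[G,G]$, with image consisting of semisimple elements. So the differentials of the characters of $G$ span $\ft^*$.

Let $\chi,\chi'$ be two such differentials. Then $(\chi\ot\chi')r'=0$ by the choice of $a$. The corresponding one-dimensional $G$-modules are subquotients of rational $GL(W)$-modules, and the positive tensor $r_+$ is nilpotent on a tensor product of two of the latter. So $(\chi\ot\chi')r_+=0$. Thus $(\chi\ot\chi')r_0=0$ for all $\chi,\chi'$, and $r_0=0$.

If $\bar r=0$, then $a=0$ and $J^{\pm1}$ are polynomials. Conversely, let $J$ be any twist quantizing $r$ for which $J^{\pm1}$ act by polynomials. On a pair of one-dimensional modules $J$ must be constant, so $\bar r=0$. \eop

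In particular, let $G$ be any complex affine algebraic group and let $r$ be any skew-symmetric solution in its Lie algebra. For each $\hbar\in\mathbb C$, the operators $J(\hbar)$ form an invertible natural endomorphism of the tensor product of rational $G$-modules, and they satisfy (\ref{twist}). So they define a Hopf 2-cocycle on the algebra of regular functions on $G$. This removes the condition $r\in\G\wedge{\cal N}$ from the construction in [14, Theorem 5.5].

\section{Summary}

Bai's correspondence between ${\cal O}$-operators and solutions of CYBE is the lowest order term of a correspondence with twists and with solutions of QYBE, and the quantum objects are products of two or three exponentials. This solves the problem on twists proposed in [3]. It covers left-symmetric algebras and Rota-Baxter operators of any weight.

The existence of a quantization for all values of $\hbar$ does not depend on the semidirect product. Every solution of CYBE in a finite-dimensional algebra has a global quantization, and every skew-symmetric solution has a twist that is an exponential polynomial in all finite-dimensional modules. These general quantizations are built from the decomposition of $r$. We do not obtain them from one universal formula, and we do not show that they depend holomorphically on $r$. We also do not address the classification of Hopf 2-cocycles studied in [15].

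\bigskip

\begin{center}{\bf References}\end{center}
\begin{description}
\item[{[1]}] M.A. Semenov-Tian-Shansky, What is a classical $r$-matrix? Funct. Anal. Appl. 17 (1983) 259-272.
\item[{[2]}] B.A. Kupershmidt, What a classical $r$-matrix really is, J. Nonlinear Math. Phys. 6 (1999) 448-488.
\item[{[3]}] C. Bai, A unified algebraic approach to the classical Yang-Baxter equation, J. Phys. A 40 (2007) 11073-11082.
\item[{[4]}] C. Bai, L. Guo, X. Ni, Nonabelian generalized Lax pairs, the classical Yang-Baxter equation and PostLie algebras, Comm. Math. Phys. 297 (2010) 553-596.
\item[{[5]}] P. Etingof, A. Soloviev, Quantization of geometric classical $r$-matrices, Math. Res. Lett. 6 (1999) 223-228.
\item[{[6]}] P. Etingof, M. Gra\~na, Quantization of non-unitary geometric classical $r$-matrices, Math. Res. Lett. 12 (2005) 141-153.
\item[{[7]}] P. Etingof, S. Gelaki, A method of construction of finite-dimensional triangular semisimple Hopf algebras, Math. Res. Lett. 5 (1998) 551-561.
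\item[{[8]}] P. Bieliavsky, V. Gayral, S. Neshveyev, L. Tuset, Quantization of locally compact groups associated with essentially bijective 1-cocycles, arXiv:2312.00523.
\item[{[9]}] V.G. Drinfel'd, On constant quasiclassical solutions of the Yang-Baxter quantum equation, Soviet Math. Dokl. 28 (1983) 667-671.
\item[{[10]}] P. Etingof, D. Kazhdan, Quantization of Lie bialgebras, I, Selecta Math. 2 (1996) 1-41; II, Selecta Math. 4 (1998) 213-231, arXiv:q-alg/9701038.
\item[{[11]}] A.A. Belavin, V.G. Drinfel'd, Triangle equations and simple Lie algebras, Soviet Sci. Rev. Sect. C 4 (1984) 93-165.
\item[{[12]}] P. Etingof, T. Schedler, O. Schiffmann, Explicit quantization of dynamical $r$-matrices for finite dimensional semisimple Lie algebras, J. Amer. Math. Soc. 13 (2000) 595-609.
\item[{[13]}] A.P. Isaev, O. Ogievetsky, On quantization of $r$-matrices for Belavin-Drinfeld triples, arXiv:math/0010190.
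\item[{[14]}] P. Etingof, S. Gelaki, On cotriangular Hopf algebras, Amer. J. Math. 123 (2001) 699-713, arXiv:math/0002128.
\item[{[15]}] S. Gelaki, Twisting of affine algebraic groups, III, arXiv:2610.29948.
\item[{[16]}] C. Esposito, M. Heins, S. Waldmann, Convergent twist deformations, arXiv:2602.16593.
\item[{[17]}] S. Meljanac, D. Meljanac, A. Pacho\l, D. Pikuti\'c, Remarks on simple interpolation between Jordanian twists, J. Phys. A 50 (2017) 265201.
\item[{[18]}] N. Reshetikhin, Multiparameter quantum groups and twisted quasitriangular Hopf algebras, Lett. Math. Phys. 20 (1990) 331-335.
\item[{[19]}] B.Y. Chu, Symplectic homogeneous spaces, Trans. Amer. Math. Soc. 197 (1974) 145-159.
\item[{[20]}] S. Evens, J.-H. Lu, On the variety of Lagrangian subalgebras, II, Ann. Sci. \'Ecole Norm. Sup. 39 (2006) 347-379.
\item[{[21]}] V. Chari, A. Pressley, A guide to quantum groups, Cambridge University Press, Cambridge (1994).
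\item[{[22]}] G. Lusztig, Introduction to quantum groups, Birkh\"auser, Boston (1993).
\item[{[23]}] A. Borel, Linear algebraic groups, second edition, Springer, New York (1991).
\end{description}

\end{document}
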